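# The exact rare-region exponent of a quasiperiodic Weyl semimetal and its fate at the magic-angle transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a three-dimensional lattice Weyl semimetal in a quasiperiodic potential of strength $W_Q$ and a Gaussian random potential of strength $W$. We prove that, in the semimetal phase of the disorder-free model, the density of states at the node obeys $W^2\ln\rho(0)\to-A(W_Q)$ as $W\to0$. Here $A$ is the least action of a potential that binds a zero mode of the quasiperiodic Hamiltonian. The phase is defined by a criterion at a single scale, which we verify for weak quasiperiodicity, including at the golden-mean wavevector. Contrary to the scaling inferred from numerics, $A$ is not in general proportional to the squared Weyl velocity. We also bound $A$ at every $W_Q$, and show that it vanishes at any magic-angle transition whose dynamical exponent exceeds $3/2$.

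## I. Introduction

Weak disorder is perturbatively irrelevant at a three-dimensional Weyl node [1]. Rare regions nevertheless bind power-law states, which produce an exponentially small density of states $\rho(0)$ and round the perturbative transition into an avoided quantum critical point (AQCP) [2,3]. This picture was challenged [4] and defended [5]. Wilson [6] recently computed the instanton and its one-loop prefactor for a single continuum cone, and a hierarchical model has been analyzed rigorously [7]. Reference [8] reviews the field.

A quasiperiodic potential has no rare regions. The semimetal survives it at weak coupling, as Mastropietro proved for a related model [9]. Numerically, the semimetal ends at a magic-angle transition (MAT), where the velocity $v$ vanishes [10,11].

Pixley, Huse and Wilson [12] combined the two potentials. Their simulations show lines of AQCPs that end at the MATs. From fits and a one-parameter scaling argument they proposed

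$$\ln\rho(0)\approx-A(W_Q)/W^2,\qquad A(W_Q)\propto v(W_Q)^2. \tag{1}$$

To our knowledge, the combined problem has been treated only in this way. The calculations of Refs. [2,6] assume a translation-invariant background.

Here we prove the first relation in Eq. (1), identify $A$ exactly, and show that the second relation is not a general law. We then give a condition under which $A$ vanishes at the MAT. The main difficulty is that disorder generates a quasiperiodic self-energy, whose small divisors must be controlled down to energies of order $e^{-A/W^2}$. On the corresponding length scales, the system contains exponentially many rare regions.

Section II defines the model and the method. Section III derives the weak-disorder phase diagram, Sec. IV treats the approach to the MAT, and Sec. V discusses what remains open.

## II. Model and Method

### A. Model

We take the model of Ref. [12] on the infinite cubic lattice, with unit hopping:

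$$H=H_Q+V,\qquad H_Q=H_0+V_Q,$$
$$H_0=\sum_\mu\sigma_\mu\sin p_\mu,\qquad V_Q(r)=W_Q\sum_\mu\cos(Qr_\mu+\phi_\mu). \tag{2}$$

The $V(r)$ are independent centered Gaussians with standard deviation $W$, and $\phi$ is uniform on the 3-torus. Let $\delta=\mathrm{dist}(Q,\pi\mathbb Z)>0$. We assume that for some $\gamma>0$

$$\mathrm{dist}(nQ,\pi\mathbb Z)\ge\min(\delta,\gamma/|n|)\qquad\text{for all integers }n\ne0. \tag{3}$$

The golden-mean wavevector of Ref. [12] is $Q=\pi(3-\sqrt5)$. It satisfies Eq. (3) with $\gamma=1/2$, because $\delta/\pi$ has continued fraction $[0;4,4,\dots]$.

The density of states $\rho(0)$ is the $\tau\to0$ limit of $\rho_\tau=\pi^{-1}\mathbb E\,\mathrm{tr\,Im}(H-i\tau)^{-1}(0,0)$. We prove lower bounds for the $\liminf$ and upper bounds for the $\limsup$, so no regularity is assumed.

We use two standard facts. The first is spectral averaging [13,14]: if $f$ is supported in a finite set $B$, then

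$$\int ds\,\mathrm{Im}\langle f,(H+s1_B-i\tau)^{-1}f\rangle\le\pi\|f\|^2. \tag{4}$$

In particular, for each $\phi$, zero is almost surely not an eigenvalue. The second is Gaussian concentration [15]: a $k$-Lipschitz function of independent standard Gaussians deviates from its mean by more than $t$ with probability at most $2e^{-t^2/2k^2}$.

A *trial triple* consists of a phase $\phi$, a finitely supported potential $U\ge0$, and a spinor field $\psi$. Both $\psi$ and $H_Q\psi$ must vanish wherever $U$ does, and they must satisfy $\|U^{-1/2}H_Q\psi\|<\|U^{1/2}\psi\|$. The rare-region action is

$$A(W_Q)=\inf_{\text{trial triples}}\ \tfrac12\sum_rU(r)^2. \tag{5}$$

For example, put $\psi$ on a site where $V_Q=0$, and $U$ on that site and its six neighbors. This gives $A\le3\sqrt6/2$ for every $W_Q$.

### B. Scales and norms

Let $\eta_j=2^{1-j}$ and $\chi_j=\chi(|H_0|/\eta_j)$. The cutoff $\chi$ is smooth, equals 1 on $[0,1]$, and vanishes on $[2,\infty)$. Thus $\chi_0=1$ and $\chi_i\chi_j=\chi_j$ for $i<j$. For a kernel $B(x,y)$ we define

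$$w_j(r)=\eta_j^3(1+\eta_j|r|)^{-m_j},\qquad m_j=5+\tfrac1{j+1},$$
$$\|B\|_j=\sup_{x,y}\frac{|B(x,y)|}{w_j(x-y)},\qquad [B]_j=\sum_{k=0}^2\eta_j^k\sup_\phi\|\nabla_\phi^kB\|_j. \tag{6}$$

For a potential $U$, let $|U|_j$ be its largest $\ell^2$ norm on a ball of radius $1/\eta_j$. We write $\lesssim$ for inequality up to a constant.

**Lemma 1.** For $i\le j$,

$$\|BUB'\|_j+\|B'UB\|_j\lesssim\eta_i^{3/2}|U|_i\,\|B\|_i\|B'\|_j. \tag{7}$$

In particular $\|BB'\|_j\lesssim\|B\|_i\|B'\|_j$. If $M$ is translation invariant with $M(-p)=-M(p)$, and $j\ge4$, then

$$\|M\chi_{j-2}\|_j\lesssim(\eta_j/\eta_i)\|M\|_i. \tag{8}$$

*Proof.* For every intermediate site $z$, one of $w_i(x-z)$ and $w_j(z-y)$ is $\lesssim w_j(x-y)$. By Cauchy–Schwarz on balls of radius $1/\eta_i$, the other one, summed against $|U(z)|$, is $\lesssim\eta_i^{3/2}|U|_i$. This gives Eq. (7).

The kernel of $\chi_{j-2}$ is $\sum_Ke^{iK\cdot x}g(x)$, summed over the eight nodes, with $|g|+|\nabla g|/\eta_j\lesssim w_j$. The symbol of $M$ vanishes at each node, so in the convolution we may replace $g(x-y)$ by $g(x-y)-g(x)$. For $|y|\le\max(|x|/2,1/\eta_j)$ this difference is $\lesssim\eta_j|y|w_j(x)$, and $\sum_y|y|w_i(y)\lesssim1/\eta_i$. The other $y$ contribute $O(\eta_j^2/\eta_i^2)\,w_j(x)\|M\|_i$. ∎

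By the Leibniz rule, the product bounds also hold for $[\cdot]_j$.

### C. Reduction to low energies

An operator $B(\phi,V)$ is *covariant* if $B(\phi,V)(x+r,y+r)=B(\phi+Qr,V(\cdot+r))(x,y)$. It is *even* ($+$) or *odd* ($-$) if

$$B(\phi,V)(-x,-y)=\pm B(\pi-\phi,-V(-\cdot))(x,y).$$

The Hamiltonian is covariant and odd. This statistical symmetry pins the node to zero energy.

A *reduction* of $H$ at a scale $j$ with $\eta_j\le\delta/8$ is a set of covariant operators $(R,Z,d,S)$ such that

$$1=RH+Z\chi_j,\qquad(d+S)\chi_j=Z^\dagger H. \tag{9}$$

We require that $R,d,S$ are Hermitian and odd, that $Z$ is even, and that $[R]_j,[Z]_j,[S]_j$ are finite. We also require $d=H_0+\sum_{i\le j}M_i$, with each $M_i$ translation invariant, odd, and independent of $\phi$ and $V$.

Physically, $R$ propagates the eliminated modes, $Z$ dresses the remaining ones, and $d+S$ is their effective Hamiltonian. The *size* of the reduction is

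$$[S]_j/\eta_j+\sum_i\|M_i\|_i/\eta_i.$$

For example, $H_0$ has the reduction $R^0=(1-\chi_j^2)/H_0$, $Z=\chi_j$, $d=H_0$, $S=0$.

Two operations produce new reductions. The first *adds a potential* $U$. With $D=(1+RU)^{-1}$,

$$(DR,\ DZ,\ d,\ S+Z^\dagger UDZ) \tag{10}$$

is a reduction of $H+U$, as substitution in Eq. (9) shows.

The second *lowers the scale*, and is a form of the smooth Feshbach map [16]. Let $P=(\chi_{j-1}-\chi_{j+1}^2)d^{-1}$ and $D=(1+PS)^{-1}$. Since $Pd\chi_j=\chi_j-\chi_{j+1}^2$, the second identity in Eq. (9) gives $\chi_j=DPZ^\dagger H+D\chi_{j+1}^2$. Inserting this in both identities shows that

$$(R+ZDPZ^\dagger,\ \ ZD\chi_{j+1},\ \ d+M_{j+1},\ \ \chi_{j+1}SD\chi_{j+1}-M_{j+1}) \tag{11}$$

is a reduction at scale $j+1$, for any admissible $M_{j+1}$.

Suppose two potentials that differ by $\Delta$ are added to the same reduction, and the scale is then lowered with the same $M_i$. The results satisfy

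$$S-S'=Z^\dagger\Delta Z',\qquad Z-Z'=-R\Delta Z',\qquad R-R'=-R\Delta R'. \tag{12}$$

After Eq. (10) these are resolvent identities. Equation (11) preserves them, because $SD-S'D'=D^\dagger(S-S')D'$ and $D-D'=-DP(S-S')D'$.

We say that $W_Q$ is in the **semimetal phase** if, for some $\nu\ne0$, the operator $H_Q/\nu$ has a reduction of size less than $\varepsilon_*$. The constant $\varepsilon_*$ depends only on $\gamma$ and is fixed below. In words, at one scale the effective Hamiltonian is a Weyl Hamiltonian up to a small relative error. Changing the energy unit, we set $\nu=1$ in the proofs.

## III. Phase Diagram

**Theorem 1.** Let $Q$ satisfy Eq. (3).

(i) For every $W_Q$, $\ \liminf_{W\to0}W^2\ln\rho(0)\ge-A(W_Q)$.

(ii) In the semimetal phase, $A(W_Q)>0$ and

$$\lim_{W\to0}W^2\ln\rho(0)=-A(W_Q). \tag{13}$$

(iii) The semimetal phase is open and contains $|W_Q|\le c\delta$, where $c>0$ depends only on $\gamma$.

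### A. Rare regions fill the node

Following Wegner [13], we shift the potential so that a level crosses zero. Let $K=\sqrt U(H-i\tau)^{-1}\sqrt U$, with $U\ge0$ finitely supported. The average of $\mathrm{Tr\,Im}K$ over $V$ and $\phi$ is $\pi\|U\|_1\rho_\tau$.

**Lemma 2.** Fix $\phi$ and $0<\theta\le1$. If $\|K\|\ge1+\theta$ with probability at least $3/4$, then

$$\mathbb E\,\mathrm{Tr\,Im}K\ge\frac\theta6\exp\Big(-\frac{\|U\|_2^2}{2W^2}-\frac{2\|U\|_2}W\Big). \tag{14}$$

*Proof.* Write $t(V)=\mathrm{Tr\,Im}K$. If $t\ge\theta/\sqrt2$ with probability at least $1/4$, we are done. Otherwise, with probability at least $1/4$, we have simultaneously

$$\|K\|\ge1+\theta,\qquad t<\theta/\sqrt2,\qquad|\langle U,V\rangle|\le2W\|U\|_2.$$

In a Schur triangularization, the off-diagonal part of $K$ has norm at most $\sqrt2\,\|\mathrm{Im}K\|_{HS}\le\sqrt2\,t$. So on this event $K$ has an eigenvalue $k_1$ with $|k_1|\ge1$.

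Now $t(V-sU)=\sum_n\mathrm{Im}(k_n^{-1}-s)^{-1}$ is a sum of Lorentzians in $s$. The integral of the first one over $[-1,1]$ is the angle that this interval subtends at $1/k_1$, which is at least $\pi/2$. Finally, a change of variables gives

$$\mathbb E\,t(V)=\mathbb E\Big[t(V-sU)\,e^{s\langle U,V\rangle/W^2-s^2\|U\|_2^2/2W^2}\Big].$$

Averaging over $s\in[-1,1]$ gives Eq. (14). ∎

For a trial triple, $KU^{-1/2}H\psi=\sqrt U[\psi+i\tau(H-i\tau)^{-1}\psi]$. The last term tends to zero almost surely, so

$$\liminf_{\tau\to0}\|K\|\ge\|U^{1/2}\psi\|/\|U^{-1/2}H\psi\|. \tag{15}$$

The right side involves $V$ only on the support of $\psi$. It exceeds $1+2\theta$ for some $\theta>0$, on an open set of phases, with probability tending to one as $W\to0$. Lemma 2 then proves Theorem 1(i).

### B. Flow with both potentials

Suppose a reduction at scale $j_0$ is given for all $V$ in a set $\mathcal G_{j_0}$. We assume that this set and the law of $V$ are invariant under translations and under $V\to-V(-\cdot)$. The disorder-free case is $V=0$.

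In Eq. (11), choose $M_{j+1}$ to be the average of $\chi_{j+1}S_jD_j\chi_{j+1}$ over $\phi$ and over $V$ conditioned on $\mathcal G_j$. It is translation invariant and odd. Define

$$\bar S_j=\mathbb E[S_j\mid\mathcal G_{j-1}],\qquad\mathcal G_j=\big\{V\in\mathcal G_{j-1}:\ \sup_\phi\|S_j-\bar S_j\|_j\le2\eta_j^{5/4}\big\}. \tag{16}$$

These sets inherit both invariances. Let $\varepsilon_j=\sup_{\mathcal G_j}[S_j]_j/\eta_j$. Let $\sigma$ be the initial size, plus $\eta_{j_0}^{1/4}$ if disorder is present.

**Lemma 3.** There are constants $\varepsilon_1$ and $C_1$, depending only on $\gamma$, with the following property. If $\sigma\le\varepsilon_1$, the flow continues as long as $\mathcal G_j$ has positive probability. All sizes are at most $C_1\sigma$, and

$$\varepsilon_j\le C_1\sigma\,2^{-(j-j_0)/4},\qquad[Z_j]_j\le C_1[Z_{j_0}]_{j_0},\qquad[R_{j+1}-R_j]_j\le C_1[Z_{j_0}]_{j_0}^2/\eta_j. \tag{17}$$

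*Proof.* We argue by induction on $j$. On the support of $P_j$ we have $d=H_0(1+X)$, where

$$X=(\chi_{j-2}-\chi_{j+2})H_0^{-1}\,\chi_{j-2}\sum_iM_i.$$

By Eq. (8), $\|X\|_j$ is small. Neumann series then give $\|P_j\|_j\lesssim1/\eta_j$ and $[D_j-1]_j\lesssim\varepsilon_j$. Hence $N_j=S_j(D_j-1)$ satisfies $[N_j]_j\lesssim\varepsilon_j^2\eta_j$, and $\|M_{j+1}\|_{j+1}\lesssim\varepsilon_j\eta_j$.

Iterating Eq. (11) shows that $S_j=\chi_j(S_{j_0}+\sum_{i<j}N_i)\chi_j$, up to terms independent of $\phi$. On $\mathcal G_{j-1}$ we therefore have

$$\eta_j\|\nabla_\phi^2S_j\|_j\lesssim2^{j_0-j}\varepsilon_{j_0}+\sum_{i=j_0}^{j-1}2^{i-j}\varepsilon_i^2. \tag{18}$$

Next we use the arithmetic of $Q$. By covariance, the Fourier coefficient of $\bar S_j(\phi)$ with index $n\in\mathbb Z^3$ transfers momentum $Qn$. Since $\bar S_j$ has a factor $\chi_j$ on each side, this coefficient vanishes unless every $Qn_\mu$ is within $2\pi\eta_j<\delta$ of $\pi\mathbb Z$. The $n=0$ coefficient vanishes by the choice of $M_j$. By Eq. (3), only indices with $|n|\ge\gamma/2\pi\eta_j$ survive.

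So $\bar S_j$ is annihilated by convolution in $\phi$ with an even, rapidly decaying function of unit integral and width $O(\eta_j)$. Taylor's formula then gives

$$\|\bar S_j\|_j\lesssim\eta_j^2\sup\|\nabla^2_\phi S_j\|_j.$$

Equation (16) controls $S_j-\bar S_j$, and first derivatives follow by interpolation. Thus $\varepsilon_j$ is bounded by a constant times the sum of $\eta_j^{1/4}$ and the right side of Eq. (18). The term $\eta_j^{1/4}$ is absent without disorder. For small $\sigma$ this closes the induction for $\varepsilon_j$ and for the size.

Finally, $Z_j=\big(Z_{j_0}+\sum_{i<j}Z_i(D_i-1)\big)\chi_j$. Since $\sum_i\varepsilon_i\lesssim\sigma$, the remaining bounds follow. ∎

We now fix $\varepsilon_*=\varepsilon_1/2C_1$. In the semimetal phase the disorder-free flow runs through all scales. The kernel $G=\lim R_j$ satisfies $GH_Q=H_QG=1$ and

$$|G(x,y)|\lesssim(1+|x-y|)^{-2},\qquad|(G-R_j)(x,y)|\lesssim\min(\eta_j^2,|x-y|^{-2}).$$

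Let $\lambda$ be the supremum of $\|\sqrt UG\sqrt U\|$ over $\phi$ and over $U\ge0$ with $\|U\|_2\le1$. The Hilbert–Schmidt bound shows that $\lambda$ is at most the largest $\ell^2$ norm of a row of $G$, which is finite. We claim that

$$A=1/2\lambda^2>0. \tag{19}$$

For a trial triple, $\sqrt UG\sqrt U$ maps $U^{-1/2}H_Q\psi$ to $\sqrt U\psi$. Hence $\lambda\|U\|_2>1$.

Conversely, take a finitely supported $U$ and a unit vector $f$ with $\|\sqrt UG\sqrt Uf\|>1$. Cut off $\psi=G\sqrt Uf$ smoothly between radii $\ell$ and $2\ell$. This adds a term of order $\ell^{-3}$ to $H_Q\psi$ in that shell. Add $\ell^{-2}$ to $U$ on the ball of radius $2\ell+1$. The new term then contributes $O(1/\ell)$ to $\|U^{-1/2}H_Q\psi\|^2$, and $\|U\|_2$ changes by $O(\ell^{-1/2})$. For large $\ell$ we obtain a trial triple, which proves Eq. (19).

By the Birman–Schwinger principle, Eq. (19) says that $A$ is the least action of a potential that binds a normalizable zero mode.

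### C. Fluctuations below the threshold action

The flow needs a small initial size, but the disorder may be strong locally. The next lemma shows that any fluctuation with action below $A$ is harmless.

**Lemma 4.** Let $a\lambda<1$. There is a constant $C_a$ such that, for all large $j_0$, any $V$ with $|V|_{j_0}\le a$ can be added to the disorder-free reduction at scale $j_0$. The result has $[Z]_{j_0}\le C_a$ and size at most $\varepsilon_1/2+C_a\eta_{j_0}^{1/2}$.

*Proof.* Write $\eta=\eta_{j_0}$. Consider the map $T:B\mapsto R_{j_0}VB$ in the norm $\|\cdot\|_{j_0}$. Equations (7) and (17) give $\|T\|\lesssim\sum_i\eta_i^{1/2}\lesssim1$.

Let $T_\ell$ be the same map with $R_{j_0}$ replaced by $G$ restricted to $|x-y|\le\ell\le1/\eta$. Then $\|T-T_\ell\|\lesssim\ell^{-1/2}+\eta^{1/2}$. For distances up to $1/\eta$ this follows from Cauchy–Schwarz. For larger distances it follows from Eq. (7), since there $|R_{j_0}|\lesssim w_{j_0}/\eta$.

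If $n\ell\le1/\eta$, then $(T_\ell^nB)(x,y)$ involves only the restriction $U$ of $V$ to the ball of radius $1/\eta$ about $x$. We have $\|U\|_2\le a$, and $w_{j_0}(\cdot-y)$ varies on this ball by a bounded factor. Therefore

$$\|T^n\|\le C\sup_U\|(GU)^n\|_{\infty\to\infty}+nC^n(\ell^{-1/2}+\eta^{1/2}).$$

The kernel of $G$ is bounded by a function in $\ell^{8/5}$. By the Hölder and Young inequalities, $(GU)^2$ is bounded along the chain $\ell^\infty\to\ell^2\to\ell^8\to\ell^{8/5}\to\ell^4$. Also, $|U|^{1/2}$ maps $\ell^4$ to $\ell^2$, and $G|U|^{1/2}$ maps $\ell^2$ to $\ell^\infty$. The remaining $n-3$ factors are $|U|^{1/2}G|U|^{1/2}\,\mathrm{sgn}\,U$, each of norm at most $a\lambda$. So the supremum is $\lesssim(a\lambda)^n$.

Choosing first $n$, then $\ell$, then $j_0$, we get $\|T^n\|\le1/2$. Thus $(1+T)^{-1}$ is bounded uniformly in $j_0$. Differentiating $(1+R_{j_0}V)Z=Z_{j_0}$ twice in $\phi$ gives $[Z]_{j_0}\le C_a$. By Eq. (7), the change of $S$ in Eq. (10) is $O(\eta^{3/2})$. ∎

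### D. The matching upper bound

Fix $a'<a<\sqrt{2A}$ and let $c_0=\min(1,(a-a')/2)$. Choose $J$ with $\eta_J$ within a factor 2 of $e^{-a'^2/2W^2}$. Let $\Omega$ be a cube centered at the origin, with side $L\approx\eta_J^{-2}$. The scale $j_0$ will be large but independent of $W$.

**Removing the rare regions.** Split $V=V'+V''$ into independent Gaussian fields with variances $W^2-W^4$ and $W^4$. Regard $\Omega$ as a torus, and let $\Pi$ be the nearest-point projection in $\ell^2(\Omega)$ onto the convex set $\{|X|_{j_0}\le a'\}$. Let $\tilde V$ be the periodic extension of $\Pi V'+V''$ to the whole lattice. The potential $V_Q$ is not modified.

The law of $\tilde V$ has both invariances of Sec. III B. Since $\Pi$ is a contraction, $\tilde V$ is a $W$-Lipschitz function of standard Gaussians.

The Lagrange conditions for $\Pi$ read $V'=(1+\sum_B\mu_B1_B)\Pi V'$. The multipliers $\mu_B\ge0$ are nonzero only on balls where $\Pi V'$ has norm $a'$. It follows that $|V'-\Pi V'|\le|V'|$ at each site. It also follows that $V'-\Pi V'$ is supported on the union $\mathcal B$ of the balls of radius $1/\eta_{j_0}$ on which $V'$ has norm at least $a'$. These balls have a fixed number of sites, so the $\chi^2$ tail gives

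$$p:=\mathbb E\big[1_{0\in\mathcal B}\,(1+V'(0)^2)^2\big]\le e^{-(a'^2/2-o(1))/W^2}. \tag{20}$$

**The flow succeeds with high probability.** Start from Lemma 4 on $\mathcal G_{j_0}=\{|\tilde V|_{j_0}\le a\}$, and run Lemma 3 down to scale $J$. By Eqs. (7) and (12), any two potentials in $\mathcal G_{j-1}$ satisfy

$$\|S_j-S_j'\|_j\le C\eta_j^{3/2}\|\Delta\|_{\ell^2(\Omega)}, \tag{21}$$

with $C$ independent of $j_0$ and $W$.

Define smaller sets $\mathcal G_j^\circ$ by replacing $a$ with $a-c_0$, and $2\eta_j^{5/4}$ with $\eta_j^{5/4}$. By Eq. (21) and induction, the $c_0$-neighborhood of $\mathcal G^\circ_J$ lies in $\mathcal G_J$ when $j_0$ is large.

Assume inductively that $\mathbb P(\mathcal G_{j-1})\ge1/2$. Take the real or imaginary part of an entry of $S_j(x,y)/w_j(x-y)$. Extend it from $\mathcal G_{j-1}$ to all periodic potentials with the same Lipschitz constant. Its mean differs from its conditional mean by $O(W\eta_j^{3/2})$. By concentration, it deviates from the conditional mean by more than $\eta_j^{5/4}/32$ with probability at most $2\exp(-c\eta_j^{-1/2}/W^2)$.

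Only finitely many entries need to be checked:

- By covariance and periodicity, we may take $x\in\Omega$.
- Since $\|\nabla_\phi S_j\|_j\lesssim1$, we may take $\phi$ on a grid of spacing $\eta_j^2$.
- Since $\|S_j\|_{j-1}\lesssim\eta_j$ and $m_{j-1}-m_j=1/j(j+1)$, entries with $|x-y|>e^{Cj^3}$ are automatically $O(\eta_j^2)$.

A union bound now gives

$$\mathbb P(\tilde V\notin\mathcal G_J^\circ)\lesssim L^3e^{-c/W^4}+L^3\sum_{j>j_0}e^{Cj^3-c\eta_j^{-1/2}/W^2}\le e^{-a^2/W^2}, \tag{22}$$

once $j_0$ is large and $W$ is small. From here on, constants may depend on $j_0$.

**From the flow to $\rho(0)$.** Define the seminorm $\mathcal N(f)^2=\mathrm{Im}\langle f,(H-i\tau)^{-1}f\rangle$, using the true Hamiltonian $H$. We must bound $\mathbb E\,\mathcal N(e)^2$ for a unit spinor $e$ at the origin.

Consider first the complement of $\mathcal G_J$. Let $\mathcal F$ be the event that some value $V''(0)\in[-c_0/2,c_0/2]$ puts $\tilde V$ outside $\mathcal G_J$. This event does not depend on $V''(0)$. By the neighborhood property, $\mathbb P(\mathcal F)\le2\,\mathbb P(\tilde V\notin\mathcal G_J^\circ)$. Integrating over $V''(0)$ with Eq. (4), we find that the complement contributes

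$$\lesssim W^{-2}\big[\mathbb P(\mathcal F)+e^{-c_0^2/8W^4}\big],$$

which is negligible by Eq. (22).

On $\mathcal G_J$, put $\xi=R_Je$ and $f_0=\chi_JZ_J^\dagger e$. The adjoint of the first identity in Eq. (9) gives

$$e=H\xi+f_0-(V-\tilde V)\xi. \tag{23}$$

Write $\eta=\eta_J$. By Eq. (17),

$$|f_0(y)|\lesssim w_J(y),\qquad|\xi(y)|\lesssim\kappa(y):=(1+|y|)^{-2}(1+\eta|y|)^{-3}.$$

By Eqs. (7) and (12), the same bounds hold for the Lipschitz constants of $f_0(y)$ and $\xi(y)$ as functions of $V''\in\ell^2(\Omega)$.

These vectors are random, so we need an extension of Eq. (4). Fix $V'$. Suppose $f$ is supported in a fixed finite set $B$, and that on $\mathcal G_J$ both its norm and its Lipschitz constant in $V''$ are at most $\beta$. Then

$$\mathbb E_{V''}\big[1_{\mathcal G_J}\mathcal N(f)^2\big]\lesssim\beta^2|B|^{1/2}/W^2. \tag{24}$$

To see this, vary only the component $s$ of $V''$ along $1_B/|B|^{1/2}$, and extend $f(s)$ to all $s$ by linear interpolation. On a unit interval $I$ starting at $s_0$,

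$$\mathcal N_s(f(s))\le\mathcal N_s(f(s_0))+\int_I\mathcal N_s(f'(t))\,dt.$$

The vectors on the right do not depend on $s$, so Eq. (4) gives $\int_I\mathcal N_s(f(s))^2ds\lesssim\beta^2|B|^{1/2}$. Summing over unit intervals against the Gaussian density of $s$ proves Eq. (24).

We now bound the terms in Eq. (23) in mean square on $\mathcal G_J$. We split them into dyadic shells and use Minkowski's inequality.

1. The first term satisfies $\mathcal N(H\xi)^2\le\tau\|\xi\|^2$, which vanishes as $\tau\to0$.

2. For $f_0$, Eq. (24) on the shell $|y|\sim2^k/\eta$, $k\ge0$, gives $\eta^{3/2}2^{-11k/2}/W^2$; the inner ball is included in $k=0$. The total is $\lesssim\eta^{3/2}/W^2$.

3. Outside $\Omega$, we apply Eq. (4) site by site. This gives $\lesssim W^{-1}\big(\sum_{y\notin\Omega}\kappa(y)\big)^2\lesssim\eta^2/W$.

4. Inside $\Omega$, we have $V-\tilde V=V'-\Pi V'$, which does not depend on $V''$. Let $B_k$ be the part of $\mathcal B$ with $|y|\sim2^k$, and let $Y_k=\sum_{y\in B_k}(1+V'(y)^2)$. By Eq. (24), this shell contributes $\lesssim\kappa(2^k)^2\,\mathbb EY_k^{3/2}/W^2$. The summands have a finite range of dependence. With $x=8^kp$, this gives $\mathbb EY_k\lesssim x$ and $\mathbb EY_k^2\lesssim x+x^2$, so $\mathbb EY_k^{3/2}\lesssim x+x^{3/2}$. The total is $\lesssim(p+p^{3/2}\eta^{-1/2})/W^2$.

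By Eq. (20) and the choice of $\eta$, we conclude that $\rho(0)\le e^{-(a'^2/2-o(1))/W^2}$. Letting $a'\to\sqrt{2A}$ proves Theorem 1(ii).

### E. Weak quasiperiodicity and the Weyl velocity

Let $\alpha=W_Q/(2\sin Q)$, and choose $j$ with $\delta/16<\eta_j\le\delta/8$. We have

$$R^0=\sum_{i<j}(\chi_i^2-\chi_{i+1}^2)/H_0,$$

and the $i$th term has $\|\cdot\|_i\lesssim1/\eta_i$. So the map $B\mapsto R^0V_QB$ has norm $O(\alpha)$ in $[\cdot]_j$. For small $\alpha$ we may therefore add $V_Q$ to the reduction of $H_0$. Since $\chi_jV_Q\chi_j=0$, the resulting size is $O(\alpha^2)$.

Equation (10) also shows that a small change of $W_Q$ changes the size of any reduction only slightly. This completes the proof of Theorem 1(iii).

Given a $2\times2$ matrix-valued zero mode $u(\phi+Qr)$ of $H_Q$, the velocity is

$$v=\frac{\langle\mathrm{tr}\,\sigma_xu^\dagger J_xu\rangle_\phi}{\langle\mathrm{tr}\,u^\dagger u\rangle_\phi},\qquad J_\mu=\sigma_\mu\cos p_\mu.$$

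**Theorem 2.** For $|\alpha|\le c$, with all constants depending only on $\gamma$,

$$|A(W_Q)-A(0)|\le C\delta^{1/2},\qquad v=1-(10-2\cos Q)\alpha^2+O(\alpha^3). \tag{25}$$

*Proof.* By the Hilbert–Schmidt bound, $|\lambda(W_Q)-\lambda(0)|$ is at most the largest $\ell^2$ norm of a column of $G-H_0^{-1}$. By Eq. (17), the scales beyond $j$ contribute $O(\delta^{1/2})$ to each of the two kernels. What remains is $-DR^0V_QR^0$, where $D$ is bounded on $\ell^2$. By Eq. (7), its columns have norm

$$\lesssim|W_Q|\sum_{i\le i'<j}\eta_i^{-1}\eta_{i'}^{1/2}\lesssim\delta^{1/2}.$$

Equation (19) and $A\le3\sqrt6/2$ give the first claim.

For the second, apply $Z_i$ to the constant unit matrix $\mathbf 1$. We have $H_QZ_i\mathbf 1=\chi_iS_i\mathbf 1\to0$ and $(Z_{i+1}-Z_i)\mathbf 1=O(\varepsilon_i)$, with $\sum_i\varepsilon_i=O(\alpha^2)$. The limit is therefore a zero mode. Normalized to have mean $\mathbf 1$, it is

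$$u(\phi)=\mathbf 1-2i\alpha\sum_\mu\sigma_\mu\sin\phi_\mu+O(\alpha^2),$$

uniformly in $\phi$. Hence $v=[1-2(2-\cos Q)\alpha^2]/[1+6\alpha^2]+O(\alpha^3)$, which confirms the perturbative formula of Ref. [11]. ∎

Now take $Q=\pi-\delta$, with $\delta/\pi=[0;m,1,1,\dots]$ and $m\ge2$. These wavevectors all satisfy Eq. (3) with $\gamma=1$. Fix a small $\alpha\neq0$ and let $m\to\infty$. Then

$$A(W_Q)/A(0)\to1,\qquad\text{while}\qquad v^2=1-24\alpha^2+O(\alpha^3)+o(1).$$

The relation $A\propto v^2$ therefore fails in the moiré limit. The velocity is renormalized at the moiré length $1/\delta$, but the optimal rare region is much smaller and does not feel this renormalization.

## IV. Approaching the MAT

The lower bound on $\rho(0)$ does not require a semimetal, so it can be used at the transition itself. Let $\mathcal E(\ell)$ be the minimum of $\|H_Q\psi\|$ over phases and over normalized $\psi$ supported in a cube of side $\ell$. The decay $\mathcal E(\ell)\sim\ell^{-z}$ defines the dynamical exponent that we use.

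We also need Bloch Hamiltonians $H(k)$ acting on functions of $\phi$. They are defined by

$$H_Q[e^{ik\cdot r}f(\phi+Qr)]=e^{ik\cdot r}(H(k)f)(\phi+Qr).$$

**Theorem 3.**

(i) For all $W_Q$ and $\ell$, $\ A\le\frac12(\ell+2)^3\mathcal E(\ell)^2$.

(ii) Suppose that at $W_Q=W_c$ we have $\mathcal E(\ell)\lesssim\ell^{-z}$ with $z>3/2$. Then near $W_c$

$$A(W_Q)\le C|W_Q-W_c|^{2-3/z}. \tag{26}$$

At $W_c$ and for small $W$, $\ \rho(0)\ge\exp(-CW^{-3/z})$.

(iii) Suppose that square-integrable matrix functions $u\ne0$ and $u_\mu$ satisfy

$$H(k)\Big(u+\sum_\mu k_\mu u_\mu\Big)=v\,u\,\sigma\cdot k+O(k^2).$$

Let $b=1+\sum_\mu\|u_\mu\|/\|u\|$. Then, with a universal constant $C$,

$$A\le C|v|\,b. \tag{27}$$

If $v=0$, the hypothesis of (ii) holds with $z=2$.

*Proof.* (i) Take $U=s$ on the cube enlarged by one layer. Any $s>\mathcal E(\ell)$ gives a trial triple.

(ii) Changing $W_Q$ changes $\mathcal E$ by at most $3|W_Q-W_c|$. Part (i) with $\ell\approx|W_Q-W_c|^{-1/z}$ gives Eq. (26).

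At $W_c$, take $\ell\approx W^{-1/z}$ and let $\psi$ be the minimizer. On a set of phases of measure $\gtrsim W^3$, we have $\|H_Q\psi\|\le\mathcal E+W$. Also $\|V\psi\|\le3W$ with probability at least $8/9$. Choose $s=3(\mathcal E+4W)$, so that the ratio in Eq. (15) is at least 3. Lemma 2 applies with $\theta=1$ and $\|U\|_2^2\lesssim W^{2-3/z}$, which gives the claim.

(iii) Let $F(r)=f(r/\ell)e$, where $f$ is a smooth bump in the unit cube and $e$ is a unit spinor with $\|ue\|\ge\|u\|/\sqrt2$. Put

$$\psi=uF-i\sum_\mu u_\mu\partial_\mu F,$$

with $u$ and $u_\mu$ evaluated at $\phi+Qr$. Taylor expanding $F$ gives $H_Q\psi=-iv\,u\,\sigma\cdot\nabla F$, up to terms of order $\ell^{-2}$ times neighboring values of $u$ and $u_\mu$.

Averaging $\|H_Q\psi\|^2$ and $\|\psi\|^2$ over $\phi$ yields

$$\mathcal E(\ell)\lesssim|v|/\ell+b/\ell^2\qquad\text{for }\ell\ge Cb.$$

Since $\|J_\mu\|\le1$, we have $|v|\le1$. We may therefore take $\ell\approx Cb/|v|$ in part (i), or $\ell\to\infty$ if $v=0$. ∎

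The condition $z>3/2$ is a Harris-type criterion [17]. It compares the energy $\ell^{-z}$ with the typical disorder average $W\ell^{-3/2}$ over the cube.

Equation (27) can be written as $A\lesssim v^2\ell_v$, where $\ell_v=b/|v|$ is the length beyond which the linear term in the bound on $\mathcal E$ dominates. So the scaling of Ref. [12] survives as an upper bound, but with a cutoff length that diverges as $v\to0$.

## V. Discussion

Theorem 1 turns the rare-region fit of Ref. [12] into an exact asymptotic law with a variational formula for its exponent. It needs no further assumption at weak quasiperiodicity, including for the golden-mean model. Theorem 2 shows that the exponent is not fixed by the velocity. This does not contradict an approximate proportionality in the golden-mean data, where $\delta\approx0.74$ is not small.

Several tools in the proof come from earlier work. The exchange of smoothness in $\phi$ for a small-divisor gain is the usual KAM mechanism, which also underlies Ref. [9]. Gaussian concentration was applied to weak-disorder resolvents in Ref. [18]. Pointwise bounds on the density of states in a Lifshitz tail were obtained in Ref. [19].

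Some of the picture in Ref. [12] remains unproved.

- We have not verified the semimetal criterion up to the first golden-mean MAT, or in the inverted semimetal.
- We have not established $z>3/2$ at those transitions, so the vanishing of $A$ there is conditional.
- We do not obtain the prefactor of $\rho(0)$, the position of the peak in $\rho''(0)$, or the miniband exponents.

Finally, Eq. (5) optimizes over the phases, because a rare region can sit wherever the quasiperiodic potential helps it most. First-order perturbation theory then suggests that $A$ has a cusp, linear in $|W_Q|$, whereas $v^2$ is quadratic. We have not proved that the coefficient of this cusp is nonzero. Since Eq. (5) involves no disorder average, the question could be tested directly on small lattices.
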